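\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bb}{\overline{B^1}}
\newcommand{\tP}{\widetilde P}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}

\title[Evanescence and unique decomposition]{Necessary and sufficient conditions
for evanescence and unique decomposition of affine isometric actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marrakchi characterized the groups for which every affine isometric action with
almost fixed points is evanescent, and for which every action decomposes uniquely
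into an irreducible part and an evanescent part. We solve both problems for each
individual linear part, over any second countable locally compact group. We also
solve the uniqueness problem for each individual action: a cocycle defines a
normal weight on the commutant, and uniqueness holds exactly when the semifinite
part of this weight has a locally measurable density in the continuous core. The
only obstruction is an evanescent summand that is a sum of two irreducible
actions. Factor representations of type $\mathrm{III}_0$ behave differently from
those of type $\mathrm{III}_\lambda$, $\lambda>0$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a second countable locally compact group. Hilbert spaces are
separable, and real or complex. An \emph{action} is a continuous affine isometric
action $\alpha_g(\xi)=\pi(g)\xi+c(g)$ on a Hilbert space $H$. We write
\[
M=\pi(G)'',\qquad N=\pi(G)',\qquad (\partial\xi)(g)=\xi-\pi(g)\xi,\qquad
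B^1=\partial H .
\]
The closure of $B^1$ for uniform convergence on compact sets is denoted $\Bb$.
The action has \emph{almost fixed points} if $c\in\Bb$.

Consider the left ideal $I(c)=\{x\in N: xc\in B^1\}$. The action is
\emph{irreducible} if $I(c)=0$, and \emph{evanescent} if $I(c)$ is weakly dense
in $N$ \cite{BPV,AIM,M}. Evanescent actions have almost fixed points. A
projection $r\in N$ gives a projected action $r(\alpha)$ on $rH$, with cocycle
$rc$.

Let $p$ be the projection such that $Np$ is the weak closure of $I(c)$. It is the
largest projection for which $p(\alpha)$ is evanescent, and $(1-p)(\alpha)$ is
irreducible \cite[Proposition 4.3]{M}. We say that $\alpha$ has a \emph{unique
decomposition} if $p$ is the only projection $q\in N$ with $q(\alpha)$ evanescent
and $(1-q)(\alpha)$ irreducible.

\subsection*{Previous results}
When do almost fixed points imply evanescence, and when is the decomposition
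unique? The best previous results that I know are Theorems A, B and C of
Marrakchi \cite{M}. A group is \emph{WIE} (weak identity excluding) if no
nontrivial irreducible representation has almost invariant vectors.
\begin{enumerate}[(A)]
\item $G$ is WIE if and only if all its actions with almost fixed points are
evanescent, if and only if all its actions have a unique decomposition.
\item The infinite multiple of a nontrivial irreducible representation with
almost invariant vectors is the linear part of an evanescent action that has a
non-unique decomposition and is a sum of two irreducible actions.
\item If $M$ is finite, almost fixed points imply evanescence. If $M$ or $N$ is
finite, the decomposition is unique.
\end{enumerate}
Theorem (A) treats all representations of $G$ at once. For a group that is not
WIE, such as a nonabelian free group, one has the sufficient conditions (C) and
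the counterexamples (B), but no criterion.

\subsection*{New results}
Call $\alpha$ \emph{hereditarily evanescent} if all its projected actions are
evanescent.

\begin{defn}
The representation $\pi$ is \emph{Fredholm} if there are a finite projection $f$
of $M$, a compact set $K\subset G$ and $\eps>0$ such that
\[
\max_{g\in K}\|\pi(g)\xi-\xi\|\ge\eps\|\xi\|\qquad\text{for all }\xi\in(1-f)H .
\]
For a central projection $z$ of $M$, write $z\pi$ for the subrepresentation on
$zH$. Let $z_\pi$ be the supremum of the $z$ such that $z\pi$ is Fredholm.
\end{defn}

\begin{mainthm}\label{T1}
Let $\pi$ be any orthogonal or unitary representation of $G$.
\begin{enumerate}[\rm(a)]
\item Every action with linear part $\pi$ and almost fixed points is evanescent
if and only if $z_\pi=1$. In that case all these actions are hereditarily
evanescent.
\item Every action with linear part $\pi$ has a unique decomposition if and only
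if $(1-z_\pi)N$ is finite. This holds if and only if the evanescent cocycles of
$\pi$ form a vector space.
\item $\pi$ is the linear part of an irreducible action with almost fixed points
if and only if $z_\pi=0$. If $z_\pi=0$ and $N$ is properly infinite, then $\pi$
is the linear part of an evanescent action that is a sum of two irreducible
actions.
\end{enumerate}
\end{mainthm}

Results (A), (B) and (C) are special cases; see Section~\ref{s:appl}.

Uniqueness can also be decided for a single action. We show that
\begin{equation}\label{psi}
\psi_c(x^*x)=\inf\{\|\eta\|^2: xc=\partial\eta\}\in[0,\infty],\qquad x\in N,
\end{equation}
defines a normal weight on $N$. Its restriction $\psi$ to $P=pNp$ is semifinite,
so it has a Haagerup density $h_\psi$, affiliated with the continuous core of
$P$. For a real action, $h_\psi$ means the density attached to the complexified
action.

A positive self-adjoint operator $h$ affiliated with a von Neumann algebra is
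\emph{locally measurable} if there are central projections $z_n$ with sum $1$,
and numbers $t_n>0$, such that each $z_n1_{(t_n,\infty)}(h)$ is a finite
projection.

\begin{mainthm}\label{T2}
For any action $\alpha$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\alpha$ has a unique decomposition.
\item $p(\alpha)$ is hereditarily evanescent.
\item $h_\psi$ is locally measurable.
\end{enumerate}
In general, there is a unique central projection $w$ of $P$ such that
$(p-w)(\alpha)$ is hereditarily evanescent and the evanescent action $w(\alpha)$
is a sum of two irreducible actions. Both summands can be chosen with linear part
equivalent to that of $w(\alpha)$. Conditions {\rm(i)--(iii)} hold if and only if
$w=0$.
\end{mainthm}

\begin{maincor}\label{C3}
Suppose that $H$ is complex.
\begin{enumerate}[\rm(a)]
\item If $P$ has a faithful normal semifinite trace $\Tr$ and
$\psi=\Tr(k\,\cdot)$, then $\alpha$ has a unique decomposition if and only if $k$
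is locally measurable with respect to $P$.
\item If $M$ is a factor of type $\mathrm{III}_\lambda$, $0<\lambda\le1$, then
$\alpha$ has a unique decomposition if and only if $p(\alpha)$ has a fixed point.
\item If $M$ is a factor of type $\mathrm{III}_0$ and $\pi$ has almost invariant
vectors, then $\pi$ is the linear part of an evanescent action that has a unique
decomposition but no fixed point.
\end{enumerate}
\end{maincor}

Section~\ref{s:appl} contains two applications. We extend the theorem of Bekka
and Valette on the regular representation (quoted in \cite{M}) from discrete
groups to unimodular groups. We also characterize the linear parts of irreducible
actions, without the hypothesis in \cite{Be} that $B^1$ is closed. That section
ends with a negative answer to a question of \cite{M} on finitely generated WIE
groups.

\subsection*{Sources of ideas}
The ideal $I(c)$ and the use of the polar decomposition of $\partial$ come from
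\cite{M}, and Proposition~\ref{realize} develops the construction behind (B).
The main outside input is a theorem of Haagerup and St{\o}rmer \cite{HS}. The
uniqueness problem resembles the one for Ando's Lebesgue decomposition \cite{An}.
Proposition~\ref{wild} is an analogue of von Neumann's theorem on unitarily
equivalent operators with trivially intersecting domains. Its proof uses that a
typical contraction is a coisometry, which I know for $B(H)$ from \cite{EM}.
Finally, the semifinite case of Proposition~\ref{core} is close to Trunov's work
on locally finite weights (cf.\ \cite{Tr}), and I claim no novelty for that case
as a statement about weights.

\section{Preliminaries}

\subsection{Projections}
We use the standard comparison theory of projections, which also holds in real
von Neumann algebras \cite{KR,Ber,Li}. Every projection splits centrally into a
finite part and a properly infinite part. A properly infinite projection is a sum
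of infinitely many projections equivalent to itself and, by separability, is
equivalent to its central support. A projection of a real algebra $A$ is finite
if and only if it is finite in $A+iA$. If $r\wedge(1-s)=0$, then $r\precsim s$.
We will often use the following fact.
\begin{enumerate}
\item[(F)] Let $s_n\downarrow0$ be projections, finite for large $n$. If
$r\precsim s_n$ for all $n$, then $r=0$. Hence every projection $r\ne0$ satisfies
$r\wedge(1-s_n)\neq0$ for some $n$.
\end{enumerate}
To see this, apply a faithful normal finite trace of a finite corner $s_nAs_n$.

\subsection{Left ideals}
Let $I$ be a left ideal of a von Neumann algebra $A$. For ideals, ``dense'' means
weakly dense. A dense $I$ contains projections $e_n\uparrow1$
\cite[Lemma 3.2]{M}. Put $(I:a)=\{x\in A:xa\in I\}$.

Call a projection $r$ \emph{irreducible} if $I\cap Ar=0$, and \emph{evanescent}
if $r$ lies in the weak closure of $I\cap Ar$. When $I=I(c)$, the ideal of
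$r(\alpha)$ is $I\cap rNr=r(I\cap Nr)$. So these conditions say exactly that
$r(\alpha)$ is irreducible, respectively evanescent. The ideal $I$ is
\emph{essential} if it meets every nonzero left ideal nontrivially. The
intersection of two essential left ideals is essential.

\begin{lem}\label{ess}
The following are equivalent: {\rm(1)} $I$ is essential; {\rm(2)} $(I:a)$ is
dense for all $a\in A$; {\rm(3)} every projection is evanescent; {\rm(4)} no
nonzero projection is irreducible. If $A$ is finite, every dense left ideal is
essential.
\end{lem}

\begin{proof}
Assume (1), and let $L$ be a nonzero left ideal. Either $La=0$ or
$La\cap I\ne0$. In both cases $L\cap(I:a)\neq0$. Write the closure of $(I:a)$ as
$Aq$. It meets $A(1-q)$ trivially, so $q=1$. This proves (2).

Next, (2) implies (3) because $(I:r)r\subset I\cap Ar$, and (3) clearly implies
(4). A nonzero left ideal contains a nonzero projection, namely a spectral
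projection of some $x^*x$. So (4) implies (1). The last assertion follows from
(F) with $s_n=1-e_n$.
\end{proof}

Thus $\alpha$ is hereditarily evanescent if and only if $I(c)$ is essential. The
complexification of a real action has ideal $I(c)+iI(c)$.

\begin{lem}\label{cx}
If $A$ is real, then $I$ is essential in $A$ if and only if $I+iI$ is essential
in $A+iA$.
\end{lem}

\begin{proof}
Let $I$ be essential and $a=a_1+ia_2\ne0$. By the preceding proof, each $(I:a_j)$
is essential. Their intersection is essential, hence dense, so it contains an $x$
with $xa\ne0$. Then $xa\in I+iI$. Conversely, let $r\in A$ be a projection. The
real and imaginary parts of an element of $(I+iI)\cap(A+iA)r$ lie in $I\cap Ar$.
\end{proof}

\subsection{The weight of a cocycle}
In this paper, a \emph{weight} $\psi$ on $A$ is the supremum on $A_+$ of an
increasing sequence of functionals $\psi_n$, each of the form
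$y\mapsto\sum_j\langle y\zeta_j,\zeta_j\rangle$ with
$\sum_j\|\zeta_j\|^2<\infty$. Put $\|x\|_\psi=\psi(x^*x)^{1/2}$. This function is
subadditive, is weakly lower semicontinuous on bounded sets, and satisfies
$\|ax\|_\psi\le\|a\|\,\|x\|_\psi$. The weight is \emph{semifinite} if the left
ideal $\n_\psi=\{x:\|x\|_\psi<\infty\}$ is dense.

Call a finite measure $\mu$ on $G$ \emph{admissible} if it has a Haar density
that is bounded away from $0$ on each compact set. Fix compact sets
$K_1\subset K_2\subset\cdots$ whose interiors cover $G$. Every locally bounded
Borel function is square integrable for some admissible $\mu$: take the density
$\sum a_n1_{K_n}$ with sufficiently small $a_n>0$.

For admissible $\mu$, let $D:H\to L^2(G,\mu;H)$ be the bounded operator
$\xi\mapsto\partial\xi$, with polar decomposition $D=UT$. As $D$ intertwines the
actions of $N$, so does $U$, and $T\in M$. The kernel of $T$ is the space of
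invariant vectors.

Every cocycle $b$ satisfies $\|b(g)\|\le\|b(gg')\|+\|b(g')\|$. Average this over
$g'$ in a compact neighbourhood of the identity. For each compact $K$ we obtain a
constant $C_K\geq1$ such that
\begin{equation}\label{CK}
\max_{g\in K}\|\partial\xi(g)\|\le C_K\|D\xi\|=C_K\|T\xi\|,\qquad \xi\in H.
\end{equation}

\begin{lem}
Formula \eqref{psi} defines a weight on $N$, and $\n_{\psi_c}=I(c)$.
\end{lem}

\begin{proof}
Choose an admissible $\mu$ with $c\in L^2(G,\mu;H)$. Put
$c_n=(DD^*+1/n)^{-1/2}c$ and $\psi_n(y)=\langle yc_n,c_n\rangle$. Since $DD^*$
commutes with $N$,
\[
\psi_n(x^*x)=\langle(DD^*+1/n)^{-1}xc,xc\rangle .
\]
This increases with $n$. By the spectral theorem, the limit is finite exactly
when $xc\in\ran(DD^*)^{1/2}=\ran D$, and it then equals
$\min\{\|\eta\|^2:D\eta=xc\}$. Finally, continuous functions that agree
$\mu$-almost everywhere are equal.
\end{proof}

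\begin{lem}\label{fred}
Let $\mu$ be any admissible measure and $z$ a central projection. Then $z\pi$ is
Fredholm if and only if $z1_{[0,\eps)}(T)$ is finite for some $\eps>0$.
\end{lem}

\begin{proof}
We may assume $z=1$. If $\pi$ is Fredholm, \eqref{CK} gives $\eps>0$ with
$\|T\xi\|\ge\eps\|\xi\|$ on $(1-f)H$. Then $1_{[0,\eps)}(T)\wedge(1-f)=0$, so
$1_{[0,\eps)}(T)\precsim f$.

Conversely, take $f=1_{[0,\eps)}(T)$ and a compact $K$ with
$4\mu(G\setminus K)\le\eps^2/2$. For $\xi\in(1-f)H$ we get
$\int_K\|\partial\xi\|^2d\mu\ge\eps^2\|\xi\|^2/2$.
\end{proof}

It follows that $z_\pi$ is unchanged by complexification. Indeed, if $z$ is
central in $M+iM$ and $z1_{[0,\eps)}(T)$ is finite, the same holds for its
conjugate $\bar z$, and so for $z\vee\bar z\in M$.

\section{Uniqueness and its obstruction}\label{s:unique}

In this section $\psi$ is a semifinite weight on a real or complex von Neumann
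algebra $P\subset B(H)$. We put $I=\n_\psi$ and fix projections $e_n\uparrow1$ in
$I$.

\begin{prop}\label{trick}
If $I$ is not essential, there is a projection $q\neq1$ such that $q$ is
evanescent and $1-q$ is irreducible.
\end{prop}

\begin{proof}
Let $r\ne0$ be irreducible and choose $m$ with $re_m\neq0$. Let $v$ be the
partial isometry in the polar decomposition of $re_m$. Then $v=ve_m\in I$,
$e:=v^*v\in I$, and $0\ne s:=vv^*\le r$. Put $a=v+s(1-e)$. Then
\[
a=sa,\qquad av^*=s,\qquad aa^*\ge s,\qquad a-s=v-se\in I .
\]
Let $q$ be the projection onto $\ker a$. We have $1-q=a^*(aa^*)^{-1}a\ne0$, where
the inverse is taken in $sPs$.

Let $x\in I\cap P(1-q)$. Then $x=ya$ for some $y\in Ps$, and
$y=ys=x-y(a-s)\in I\cap Pr=0$. So $1-q$ is irreducible.

Put $b=1-v^*a$. Since $ab=0$, we have $qb=b$. Since $aq=0$, we have $bq=q$. The
elements $e_nb^*=e_n-e_na^*v$ therefore lie in $I\cap Pq$, and they converge
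strongly to $b^*$. So the weak closure of $I\cap Pq$ contains $qb^*=q$.
\end{proof}

Give the unit ball $P_1$ the strong operator topology. It is a Polish space, and
$I\cap P_1$ is dense in it because $ae_n\to a$. For a normal linear functional
$\omega$ on $P$ and $\delta>0$, put
\[
F(\omega,\delta)=\{a\in P_1:\ \text{some }x\in P_1\text{ has }
\|xa\|_\psi\le1\text{ and }|\omega(x)|\ge\delta\}.
\]
This set is closed. Indeed, let $a_n\to a$ strongly, with witnesses $x_n$. Along
a subsequence $x_n\to x$ weakly. Then $x_na_n\to xa$ weakly, and $x$ is a witness
for $a$. By rescaling $x$, we see that
\begin{equation}\label{X}
X_\omega:=\{a\in P_1:\omega\text{ vanishes on }(I:a)\}
=P_1\setminus\bigcup_{k\ge1}F(\omega,1/k).
\end{equation}
In particular $X_\omega$ is a $G_\delta$ set.

\begin{prop}\label{wild}
Suppose some irreducible projection $r$ has central support $1$. Then there is a
projection $q\sim1-q\sim1$ such that $q$ and $1-q$ are both irreducible.
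\end{prop}

\begin{proof}
By the last assertion of Lemma~\ref{ess}, $P$ has no nonzero finite central
summand. So $P$ is properly infinite.

\emph{Step 1: the set $\{a\in P_1:(I:a)=0\}$ is comeagre.}
Let $b\in P_1$, $\zeta\in brH$, $\beta\in H$, and
$\omega(x)=\langle x\zeta,\beta\rangle$. Consider $a=(1-t)a_0+tbr$, where
$a_0\in I\cap P_1$ and $0<t<1$. If $xa\in I$, then $xbr\in I\cap Pr=0$, so
$x\zeta=0$. Thus $a\in X_\omega$, and $X_\omega$ is a dense $G_\delta$.

Since $r$ has central support $1$, such vectors $\zeta$ are total in $H$. Now
intersect the sets $X_\omega$ over a countable total family of vectors $\zeta$
and a countable dense family of vectors $\beta$.

\emph{Step 2: the coisometries are comeagre in $P_1$.}
They are defined by the strongly open conditions
$\|a^*\zeta_j\|>\|\zeta_j\|-1/k$, where $(\zeta_j)$ is dense in $H$. For density,
choose projections $f_n\uparrow1$ and isometries $v_n$ in $P$ with
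$v_nv_n^*=1-f_n$. For $a\in P_1$, the operators
\[
af_n+(1-af_na^*)^{1/2}v_n^*
\]
are coisometries and converge strongly to $a$.

By Baire's theorem there is a coisometry $a$ with $(I:a)=0$. Then
$I\cap Pa^*a\subset I\cap Pa=0$, so $a^*a\sim1$ is irreducible. Halving it gives
an irreducible projection $q_0$ with $q_0\sim1-q_0\sim1$.

\emph{Step 3: the set $V=\{u\in\mathcal U(P):u-1\in I\}$ is strongly dense in the
unitary group $\mathcal U(P)$.}
Every unitary $u$ has the form $\exp(k)(1-2f)$, with $k=-k^*\in P$ and $f\in P$ a
projection. Indeed, take $f=1_{\{-1\}}(u)$, and let $k$ be the principal
logarithm of $u$ on $(1-f)H$ and $0$ on $fH$. These functions commute with
complex conjugation, so $f,k\in P$ in the real case too. The unitaries
\[
\exp(e_nke_n)\,\bigl(1-2\cdot1_{(1/2,1]}(e_nfe_n)\bigr)
\]
lie in $1+Pe_n\subset1+I$ and converge strongly to $u$.

\emph{Step 4.} Let $Y$ be the set of unitaries $u$ such that $u^*q_0u$ is
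irreducible. Thus $u\in Y$ if and only if $xq_0u\in I$ implies $xq_0=0$.
Equivalently, $q_0u\in X_\omega$ for the countably many functionals
$\omega(x)=\langle xq_0\zeta_i,\zeta_j\rangle$. So $Y$ is a $G_\delta$ in the
Polish group $\mathcal U(P)$.

Moreover $V\subset Y$. For if $u\in V$ and $xq_0u\in I$, then
$xq_0=xq_0u-xq_0(u-1)\in I$, so $xq_0=0$. Hence $Y$ is comeagre. Choose a unitary
$\sigma$ with $\sigma^*q_0\sigma=1-q_0$, and then $u\in Y\cap\sigma^{-1}Y$. The
projection $q=u^*q_0u$ has the required properties.
\end{proof}

\section{The continuous core and the proof of Theorem~\ref{T2}}

Let $P$ be a complex von Neumann algebra with separable predual. We recall some
standard facts from \cite{Ha}, \cite[Chapter II]{Te} and \cite[Chapter XII]{Ta}.

The continuous core $\tP\supset P$ has a faithful normal semifinite trace $\tau$
and a flow $(\theta_s)_{s\in\R}$, with $\tau\circ\theta_s=e^{-s}\tau$ and
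$\tP^\theta=P$. A weight $\psi$ on $P$ has a dual weight
$\widetilde\psi=\psi\circ\int_\R\theta_s\,ds$ on $\tP$. The map
$\psi\mapsto\widetilde\psi$ respects sums, positive multiples, order, increasing
suprema, and the operations $\psi\mapsto\psi(a^*\cdot a)$ for $a\in P$.

If $\psi$ is semifinite, then $\widetilde\psi=\tau(h_\psi\,\cdot)$ for a positive
self-adjoint operator $h_\psi$ with the same support as $\psi$. The projections
$Q_t(\psi)=1_{(t,\infty)}(h_\psi)$, $t>0$, satisfy
\begin{equation}\label{scale}
\theta_s(Q_t(\psi))=Q_{te^s}(\psi),\qquad
\tau(Q_t(\psi))=\psi(1)/t\in[0,\infty].
\end{equation}
If $\psi_n\uparrow\psi$, then $h_{\psi_n}\uparrow h_\psi$ as quadratic forms,
hence in the strong resolvent sense. Define $\widehat\psi(z)=\tau(zQ_1(\psi))$
for $z\in Z(\tP)_+$.

We use the main theorem of Haagerup and St{\o}rmer \cite{HS}, in the following
form.
\begin{enumerate}
\item[(HS1)] For positive normal functionals $\varphi,\rho$ on $P$,
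\[
\inf_{u\in\mathcal U(P)}\|\varphi-\rho(u^*\cdot u)\|
=\|\widehat\varphi-\widehat\rho\|.
\]
\item[(HS2)] If $P$ is of type III, every positive normal functional $\chi$ on
$Z(\tP)$ with $\chi\circ\theta_s\ge e^{-s}\chi$ for all $s\ge0$ equals
$\widehat\varphi$ for some $\varphi\in P_*^+$.
\end{enumerate}
Part (HS2) is needed only for Corollary~\ref{C3}(c). A hermitian functional
$\chi$ has $\|\chi_+\|=(\|\chi\|+\chi(1))/2$, and
$\widehat\varphi(1)=\varphi(1)$. So (HS1) gives
\begin{equation}\label{HS}
\inf_{u}\bigl\|(\varphi-\rho(u^*\cdot u))_+\bigr\|
=\|(\widehat\varphi-\widehat\rho)_+\| .
\end{equation}

\begin{prop}\label{core}
Let $\psi$ be a semifinite weight on $P$. Then $\n_\psi$ is essential if and only
if $h_\psi$ is locally measurable with respect to $\tP$.
\end{prop}

\begin{proof}
Write $I=\n_\psi$ and $Q_t=Q_t(\psi)$.

\emph{Suppose that $h_\psi$ is locally measurable.} Assume that $r\neq0$ is an
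irreducible projection of $P$. Let $\varphi$ be a normal state with support $r$.
If $y\ge0$ and $\psi(ryr)<\infty$, then $y^{1/2}r\in I\cap Pr=0$, so
$\varphi(y)=0$. Hence $R\varphi\le\psi(r\cdot r)$ for all $R>0$, and therefore
$R\widetilde\varphi\le\widetilde\psi(r\cdot r)$.

Choose a central projection $z\in\tP$ such that $zr\ne0$ and $zQ_k$ is finite for
large $k$. By (F), $zr\wedge(1-Q_k)\ne0$ for some $k$. Take a nonzero
subprojection $f$ of it with $\tau(f)<\infty$. Then
$R\widetilde\varphi(f)\le\widetilde\psi(f)\le k\tau(f)$ for all $R$. So
$\widetilde\varphi(f)=0$, which is impossible because $\widetilde\varphi$ has
support $r\ge f$. Hence $I$ is essential.

\emph{Suppose that $h_\psi$ is not locally measurable.} Let $1-z$ be the supremum
of the central projections $z'$ of $\tP$ such that $z'Q_t$ is finite for some
$t$. Then $z\ne0$. By \eqref{scale}, $z$ is $\theta$-invariant, so $z\in Z(P)$.
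We have $\tau(z'Q_2)=\infty$ for every nonzero central projection $z'\le z$ of
$\tP$.

Let $\psi_n\uparrow\psi$ be positive normal functionals. Since
$h_{\psi_n}\le h_{\psi_{n+1}}$, we have
$Q_1(\psi_n)\wedge(1-Q_1(\psi_{n+1}))=0$. So
$Q_1(\psi_n)\precsim Q_1(\psi_{n+1})$, and $\widehat\psi_n$ increases with $n$.
Take a continuous function $\kappa$ with
$1_{(2,\infty)}\le\kappa\le1_{(1,\infty)}$. Then
$\kappa(h_{\psi_n})\to\kappa(h_\psi)$ strongly. For nonzero central $z'\le z$,
lower semicontinuity of $\tau$ gives
\[
\lim_n\widehat\psi_n(z')\ge\tau(z'\kappa(h_\psi))\ge\tau(z'Q_2)=\infty .
\]
Write $Z(\tP)=L^\infty(X,m)$ with $m$ a probability measure. We have shown that
the densities of the $\widehat\psi_n$ increase to $+\infty$ almost everywhere on
$z$.

Fix a normal state $\varphi$ of $P$ supported under $z$, and let $R>0$. The
functional $\widehat{R\varphi}$ is supported under $z$. By dominated convergence,
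$\|(\widehat{R\varphi}-\widehat\psi_n)_+\|\to0$. By \eqref{HS}, there are $n$ and
a unitary $u_R\in P$ with $\|(R\varphi-\psi_n(u_R^*\cdot u_R))_+\|\le1$. Thus
\begin{equation}\label{big}
R|\varphi(x)|^2\le R\varphi(x^*x)\le\|xu_R\|_\psi^2+1
\qquad\text{for all }x\in P_1 .
\end{equation}

Let $\delta>0$, $a_0\in I\cap P_1$ and $0<t<1$. Suppose that
$(1-t)a_0+tu_R\in F(\varphi,\delta)$, with witness $x$. Then
$t\|xu_R\|_\psi\le1+\|a_0\|_\psi$, and \eqref{big} gives
\[
R\delta^2\le t^{-2}(1+\|a_0\|_\psi)^2+1 .
\]
This fails for large $R$. Since $(1-t)a_0+tu_R$ is within $2t$ of $a_0$ in norm,
the closed set $F(\varphi,\delta)$ has dense complement in $P_1$. By \eqref{X}
and Baire's theorem, there is $a\in X_\varphi$. The ideal $(I:a)$ lies in
$\ker\varphi$, so it is not dense. By Lemma~\ref{ess}, $I$ is not essential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $P=pNp$ and $\psi=\psi_c|_P$. The ideal $\n_\psi=I(c)\cap P$ is the ideal of
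$p(\alpha)$, and it is dense in $P$. Condition (ii) says that it is essential. So
(ii) is equivalent to (iii), by Proposition~\ref{core} and, in the real case,
Lemma~\ref{cx}.

(ii)$\Rightarrow$(i). Let $q$ be evanescent and $1-q$ irreducible. Then $q\le p$.
The projection $p-q$ is irreducible because $p-q\le1-q$, and it is evanescent by
(ii). So $q=p$.

(i)$\Rightarrow$(ii). If (ii) fails, Proposition~\ref{trick} gives an evanescent
$q\le p$, $q\neq p$, with $p-q$ irreducible. Since $I(c)\subset Np$,
\[
I(c)\cap N(1-q)=I(c)\cap N(p-q)=0 .
\]
So $1-q$ is irreducible, and (i) fails.

To construct $w$, take a maximal family of nonzero irreducible projections
$r_i\in P$ whose central supports $w_i$ in $P$ are orthogonal. Put $r=\sum r_i$
and $w=\sum w_i$. If $x\in\n_\psi\cap Pr$, then $w_ix\in\n_\psi\cap Pr_i=0$ for
all $i$. So $r$ is irreducible, with central support $w$. Proposition~\ref{wild},
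applied to $Pw$, splits $w(\alpha)$ as required. By maximality, $p-w$ has no
nonzero irreducible subprojection, so $(p-w)(\alpha)$ is hereditarily evanescent.

If $w'$ is another such projection, then $w(p-w')$ is a sum of two irreducible
projections lying under $p-w'$, so it is zero. By symmetry $w=w'$. Finally, (ii)
holds exactly when $w=0$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

\begin{prop}\label{tame}
If $z_\pi=1$ and $c\in\Bb$, then $I(c)$ is essential.
\end{prop}

\begin{proof}
By Lemma~\ref{cx} we may assume that $H$ is complex. The identity is a sum of
central projections $z$ with $z\pi$ Fredholm, and essentiality can be checked on
each summand. So we may assume that $\pi$ is Fredholm.

Write $c=\lim\partial\xi_n$, uniformly on compact sets. The function
$\sup_n\|\partial\xi_n(\cdot)\|$ is locally bounded. Choose an admissible $\mu$
for which it is square integrable. By dominated convergence, $c$ lies in the
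closure of $\ran D$. So $c=U\xi$ with $\xi\perp\ker T$. The projections
$E_n=1_{(0,1/n)}(T)\in M$ decrease to $0$. By Lemma~\ref{fred}, they are finite
for large $n$.

For $\zeta\in H$, let $[M\zeta]\in N$ and $[N\zeta]\in M$ be the projections onto
the closures of $M\zeta$ and $N\zeta$. We use two classical facts
\cite[7.2.12 and 9.1.2]{KR}. First, $[M\zeta]\precsim[M\zeta']$ in $N$ if and
only if $[N\zeta]\precsim[N\zeta']$ in $M$. Second, $[M\zeta]$ is finite if and
only if $[N\zeta]$ is finite.

The projections $s_n=[ME_n\xi]\in N$ decrease. They are finite for large $n$,
because $[NE_n\xi]\le E_n$. If $\zeta\in\bigcap_ns_nH$, then $[M\zeta]\le s_n$,
so $[N\zeta]\precsim E_n$ for all $n$. By (F), $\zeta=0$. Thus $s_n\downarrow0$.

We have $E_n(1-s_n)\xi=(1-s_n)E_n\xi=0$, and $(1-s_n)\xi\perp\ker T$. Hence
\[
(1-s_n)\xi\in1_{[1/n,\infty)}(T)H\subset\ran T .
\]
So $(1-s_n)c\in\ran D$, that is, $1-s_n\in I(c)$. By (F), every nonzero
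projection $r\in N$ has a nonzero subprojection $r\wedge(1-s_n)$, and this lies
in $I(c)$.
\end{proof}

At the other extreme, the ideal $I(c)$ can be prescribed.

\begin{prop}\label{realize}
Suppose that $z_\pi=0$. For every sequence $(\zeta_n)_{n\geq1}$ in $H$ there is
$c\in\Bb$ such that
\[
I(c)=\Bigl\{x\in N:\sum_n\|x\zeta_n\|^2<\infty\Bigr\}.
\]
\end{prop}

\begin{proof}
Fix an admissible $\mu$ and put $E(\eps)=1_{[0,\eps)}(T)$. By Lemma~\ref{fred},
$zE(\eps)$ is infinite for every nonzero central projection $z$. So $E(\eps)$ is
properly infinite with central support $1$, and $E(\eps)\sim1$ in $M$. The
projection onto the invariant vectors is central and finite in $M$, so it is
zero. Thus $T$ is injective and $E(\eps)\downarrow0$ as $\eps\downarrow0$.

Choose inductively $\eps_1,v_1,\eps_2,v_2,\dots$, where the $\eps_n>0$ decrease
and the $v_n\in M$ are isometries, such that
\[
C_{K_n}\eps_n\|\zeta_n\|\le2^{-n},\qquad v_nv_n^*=E(\eps_n),\qquad
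\|E(\eps_{n+1})v_n\zeta_n\|\le2^{-n}.
\]
The projections $B_n=E(\eps_n)-E(\eps_{n+1})$ are mutually orthogonal. Put
$\eta_n=B_nv_n\zeta_n$. Then $C_{K_n}\|T\eta_n\|\le2^{-n}$. By \eqref{CK}, the
series $c=\sum_n\partial\eta_n$ converges uniformly on compact sets and in
$L^2(G,\mu;H)$. In particular $c\in\Bb$.

Let $x\in N$, so that $x\eta_n\in B_nH$. If $\sum\|x\eta_n\|^2<\infty$, then
$xc=\partial(\sum x\eta_n)$. Conversely, suppose that $xc=\partial\beta$.
Applying $U^*$ gives $\sum Tx\eta_n=T\beta$. Applying $B_n$ and using the
injectivity of $T$ gives $x\eta_n=B_n\beta$. So
$\sum\|x\eta_n\|^2\le\|\beta\|^2$.

Finally, $\|xv_n\zeta_n\|=\|x\zeta_n\|$, so $\|x\eta_n\|$ and $\|x\zeta_n\|$
differ by at most $2^{-n}\|x\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(c) Suppose that $z_\pi=0$. Apply Proposition~\ref{realize} to a dense sequence
in which each term is repeated infinitely often. This gives $c\in\Bb$ with
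$I(c)=0$. Conversely, let $c\in\Bb$ be irreducible. Then $z_\pi(\alpha)$ is
irreducible, and it is evanescent by Proposition~\ref{tame}. So $z_\pi=0$.

Now suppose that $z_\pi=0$ and that $N$ is properly infinite. Choose isometries
$(u_k)_{k\ge1}$ in $N$ with $\sum u_ku_k^*=1$, and a total sequence $(\xi_j)$ in
$H$ with $\sum\|\xi_j\|^2<\infty$. Apply Proposition~\ref{realize} to the family
$(2^ku_k\xi_j)_{k,j}$. Each $u_ku_k^*$ lies in $I(c)$, so $c$ is evanescent.

The operator $a=\sqrt3\sum_k2^{-k}u_k^*$ is a coisometry, and
$a(2^ku_k\xi_j)=\sqrt3\,\xi_j$ for every $k$. Hence $xa\in I(c)$ forces
$x\xi_j=0$ for all $j$, that is, $x=0$. So $a^*a\sim1$ is irreducible, and
Proposition~\ref{wild} applies.

(a) If $z_\pi=1$, use Proposition~\ref{tame}. Otherwise apply (c) to
$(1-z_\pi)\pi$, and regard the resulting cocycle $c$ as $H$-valued. Then
$c\in\Bb$, and $I(c)=Nz_\pi$ is not dense.

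(b) Suppose that $(1-z_\pi)N$ is finite, and let $c$ be an evanescent cocycle.
Then $c\in\Bb$. The ideal $I(c)$ is essential on the summand $z_\pi$ by
Proposition~\ref{tame}, and on the summand $1-z_\pi$ by Lemma~\ref{ess}. So it is
essential. Since $I(c_1+c_2)\supset I(c_1)\cap I(c_2)$, the evanescent cocycles
form a vector space.

For an arbitrary cocycle $c$, the cocycle $pc$ is evanescent as a cocycle of
$\pi$, because $I(pc)\supset I(c)+N(1-p)$. So $I(pc)$ is essential, and
$p(\alpha)$ is hereditarily evanescent. Theorem~\ref{T2} gives uniqueness.

Suppose instead that $(1-z_\pi)N$ is not finite. Choose a nonzero central
projection $z\le1-z_\pi$ with $zN$ properly infinite. Apply (c) to $z\pi$, and
regard the resulting cocycle $c$ as $H$-valued. It is still evanescent, and it
has an irreducible projection $r\ne0$. By Theorem~\ref{T2}, its decomposition is
not unique.

The operator $u=2r-1$ is unitary and $I(uc)=I(c)u^*$, so $uc$ is evanescent. But
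$c+uc=2rc$ has ideal $N(1-r)$, so it is not evanescent.
\end{proof}

\section{Proof of Corollary~\ref{C3}}

We apply Theorem~\ref{T2}(iii), and write $Q_t=Q_t(\psi)$.

(a) Here $\tP=P\,\bar\otimes\,L^\infty(\R)$ and $h_\psi=k\otimes\exp$. Put
$k_t=1_{(t,\infty)}(k)$ and $y_n=1_{[-n,n]}$. Then
\[
k_{te^n}\otimes y_n\ \le\ (1\otimes y_n)Q_t\ \le\ k_{te^{-n}}\otimes y_n .
\]
If $k$ is locally measurable, the second inequality shows that $h_\psi$ is too.
If $k$ is not, there is a nonzero central projection $z\in P$ such that every
$zk_t$ is properly infinite with central support $z$. The first inequality then
shows that $z'Q_t$ is infinite for all $t$ and all nonzero central
$z'\le z\otimes1$. So $h_\psi$ is not locally measurable.

(b) If $p(\alpha)$ has a fixed point, it is hereditarily evanescent. Conversely,
suppose that $p\ne0$ and that $h_\psi$ is locally measurable. The algebra $P$ is
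a factor of type $\mathrm{III}_\lambda$. So $\theta$ is ergodic on $Z(\tP)$, and
$\theta_L$ is the identity on $Z(\tP)$ for some $L>0$.

There are $t>0$ and a nonzero central projection $z\in\tP$ with $zQ_t$ finite. A
normal semifinite trace on a finite algebra is semifinite on its centre. So,
after shrinking $z$, we have $\tau(zQ_t)<\infty$. The element
$\int_0^L\theta_s(z)\,ds$ is $\theta$-invariant, so it is a scalar $\gamma>0$. By
\eqref{scale},
\[
\frac{\gamma\,\psi(p)}{te^L}=\int_0^L\tau(\theta_s(z)Q_{te^L})\,ds
\le\int_0^L\tau(\theta_s(zQ_t))\,ds<\infty .
\]
Thus $p\in I(c)$, and $p(\alpha)$ has a fixed point.

(c) Put $P=N$, a factor of type $\mathrm{III}_0$. Realize its flow of weights
$(Z(\tP),\theta)$ as a continuous flow on a compact metric space $X$ with a
quasi-invariant probability measure $m$. In type $\mathrm{III}_0$, every orbit is
null.

Fix a point $x_0$ in the support of $m$. For each $n$, choose a ball $V_n$ about
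$x_0$ so small that the union $W_n$ of its translates by times in $[-n,n]$ has
$m(W_n)\le2^{-n}$. This is possible because the corresponding unions for closed
balls decrease to an orbit segment. Let $\nu_n$ be the normalized restriction of
$m$ to $V_n$, and put
\[
\chi_n=\int_0^\infty e^{-s}\,\nu_n\circ\theta_{-s}\,ds .
\]
This is a normal state of $Z(\tP)$. It satisfies
$\chi_n\circ\theta_s\ge e^{-s}\chi_n$ for $s\ge0$, and
$\chi_n(X\setminus W_n)\le e^{-n}$.

Let $d_n=d\chi_n/dm$. The function $\sum_nd_n1_{X\setminus W_n}$ is integrable,
and almost every point lies in only finitely many $W_n$. So $\sum_nd_n<\infty$
almost everywhere.

By (HS2), $\chi_n=\widehat\varphi_n$ for normal states $\varphi_n$ of $N$.
Conjugating $\varphi_n$ by an isometry of $N$ does not change
$\widehat\varphi_n$, so we may assume that the $\varphi_n$ have orthogonal
supports. Then $\psi=\sum_n\varphi_n$ is a semifinite weight with
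$\psi(1)=\infty$, and $Q_1(\psi)=\sum_nQ_1(\varphi_n)$.

Thus $\widehat\psi$ has the almost everywhere finite density $\sum_nd_n$. So
there are central projections $z_j$ with sum $1$ and
$\tau(z_jQ_1(\psi))<\infty$. Hence $h_\psi$ is locally measurable. By
Proposition~\ref{core}, $\n_\psi$ is essential, although $1\notin\n_\psi$.

Since $M$ is a type III factor and $\pi$ has almost invariant vectors, $z_\pi=0$.
Write $\psi$ as a countable sum of vector functionals.
Proposition~\ref{realize} gives a cocycle with $I(c)=\n_\psi$. The corresponding
action is hereditarily evanescent and has no fixed point. \qed

\medskip
Representations as in (c) exist. Let $A$ be a separable C$^*$-algebra that is
weakly dense in a $\mathrm{III}_0$ factor. Let $G$ be a countable norm-dense
group of unitaries in $1+A\otimes\mathcal K(\ell^2)$, with the discrete topology.
It generates $A''\,\bar\otimes\,B(\ell^2)$, and the vectors $\xi\otimes\delta_n$
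are almost invariant.

\section{Consequences and an example}\label{s:appl}

\subsection*{Recovering (A), (B) and (C)}
If $M$ is finite, take $f=1$ to get $z_\pi=1$. So Theorem~\ref{T1}(a),(b) contain
(C).

Let $\pi$ be a multiple of a nontrivial irreducible representation $\sigma$ with
almost invariant vectors. The finite projections of $\sigma(G)''$ have finite
rank, and almost invariant unit vectors of $\sigma$ tend weakly to $0$. So
$z_\pi=0$. Theorems~\ref{T1}(c) and~\ref{T2} give (B), and Theorem~\ref{T1} shows
that both properties in (A) fail when $G$ is not WIE.

If $G$ is WIE, complexify if necessary and write $\pi=\int^\oplus\pi_x$ over the
centre of $M$. A factor representation is weakly equivalent to an irreducible
one, so almost every $T_x$ is zero or invertible. Lemma~\ref{fred} gives
$z_\pi=1$. This proves (A), with the additional conclusion of hereditary
evanescence.

\subsection*{The regular representation}

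\begin{maincor}
Let $G$ be unimodular, and let $\alpha$ be an action whose linear part is
contained in a multiple of the regular representation $\lambda$. Then $\alpha$
has a unique decomposition. If $\alpha$ has almost fixed points, in particular if
$G$ is amenable, then $\alpha$ is hereditarily evanescent.
\end{maincor}

\begin{proof}
Take $\phi\in C_c(G)$ with $\phi\ge0$ and $\int\phi=1$. The Plancherel trace of
$\lambda(\phi)^*\lambda(\phi)$ is $\|\phi\|_2^2<\infty$. Since $M$ is isomorphic
to a central summand of $\lambda(G)''$, the projection
$f=1_{(1/2,1]}(|\pi(\phi)|)$ is finite in $M$. For $\xi\in(1-f)H$,
\[
\tfrac12\|\xi\|\le\|\xi-\pi(\phi)\xi\|
\le\max_{g\in\operatorname{supp}\phi}\|\xi-\pi(g)\xi\| .
\]
So $\pi$ is Fredholm, and Theorem~\ref{T1} applies.

If $G$ is amenable and unimodular, the reduced first cohomology of $\lambda$
vanishes \cite{KPV}. This vanishing passes to direct sums and to
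subrepresentations, so $\alpha$ has almost fixed points.
\end{proof}

Unimodularity cannot be dropped. The regular representation of the amenable group
$\R\rtimes\R^\times$ is an infinite multiple of a single infinite-dimensional
irreducible representation, so $z_\lambda=0$.

\subsection*{Linear parts of irreducible actions}
When $G$ is compactly generated and $B^1$ is closed, the next statement reduces
to the separating vector criterion of \cite{BPV,Be}.

\begin{maincor}
A representation $\pi$ is the linear part of an irreducible action if and only if
the reduced cohomology $Z^1(G,z_\pi\pi)/\Bb$ contains a class whose annihilator
in $z_\pi N$ is zero.
\end{maincor}

\begin{proof}
A cocycle is irreducible if and only if its components under $z_\pi$ and
$1-z_\pi$ are irreducible. Under $1-z_\pi$ there is always an irreducible
cocycle, by Theorem~\ref{T1}(c). So assume that $z_\pi=1$.

The annihilator $J=\{x:xc\in\Bb\}$ of the class of $c$ contains $I(c)$. If
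$0\ne x\in J$, then $I(xc)$ is dense by Theorem~\ref{T1}(a). So it contains some
$y$ with $yx\ne0$, and $yx\in I(c)$. Hence $J=0$ if and only if $I(c)=0$.
\end{proof}

\subsection*{A question on WIE groups}
It is asked in \cite{M} whether a finitely generated WIE group must be virtually
nilpotent or have property (T). The product $\Z\times\mathrm{SL}_3(\Z)$ is an
immediate counterexample. The following observation, a short deduction from known
results, shows that allowing extensions does not repair the statement.

\begin{prop}
There is a finitely presented nonamenable WIE group $\Gamma$ without property
{\rm(T)} such that every nontrivial normal subgroup of a finite index subgroup of
$\Gamma$ has finite index.
\end{prop}

\begin{proof}
The form $x_1^2+x_2^2+x_3^2+\sqrt2\,x_4^2-x_5^2$ has signature $(4,1)$, and its
Galois conjugate has signature $(3,2)$. So a finite index subgroup $\Gamma$ of
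its special orthogonal group over $\Z[\sqrt2]$ is an irreducible arithmetic
lattice in the centre-free group $G_1\times G_2$, where
$G_1=\mathrm{SO}_0(4,1)$ and $G_2=\mathrm{SO}_0(3,2)$.

The group $\Gamma$ is finitely presented and nonamenable. It does not have (T),
because $G_1$ does not. The assertion on normal subgroups is Margulis' normal
subgroup theorem \cite[Chapter IV]{Ma}.

Since $G_2$ has (T) and $\Gamma$ projects densely to $G_1$, the map
$\Gamma\to G_1$ is a \emph{resolution} \cite[Theorem 1.8]{Co}; Cornulier credits
this result essentially to Margulis. It means that every unitary representation
of $\Gamma$ with almost invariant vectors has a nonzero subrepresentation that
extends to a representation of $G_1$ with almost invariant vectors. If the given
representation is irreducible, this extension is an irreducible representation of
$G_1$ on the whole space. It is trivial, because $G_1$ is CCR and hence WIE.
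\end{proof}

\end{document}
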